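# On the Decidability Frontier of Remote Direct Memory Access Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Reachability for finite-state Remote Direct Memory Access (RDMA) programs was recently shown to be undecidable, because an alternating bit protocol turns remote writes into a perfect channel. We show that, in a precise sense, this protocol is the only obstacle.

We generalise it to a pattern of in-flight operations that we call a *relay*, and prove a dichotomy: a factor-closed restriction on in-flight patterns admits a reachability algorithm if and only if it bounds the length of relays. Reachability with bounded relays is equivalent to reachability in priority channel systems, and is therefore $\mathbf F_{\varepsilon_0}$-complete. It is decidable whether all runs of a program respect a given bound. As an application, reachability is decidable and $\mathbf F_{\omega^\omega}$-complete for programs without write races on in-flight operations, whether or not they are robust. The results hold for arbitrary topologies and unbounded buffers, on both SC and TSO processors.

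**Keywords:** RDMA · Weak Memory Models · Reachability · Priority Channel Systems

## 1 Introduction

RDMA lets a thread ask its network card to copy a value to another machine (a *put*) or from it (a *get*). The copy happens later, while the thread continues, so any number of operations may be in flight. Even a finite-state program thus has infinitely many configurations.

Abdulla, Atig, Rajanbabu and Spengler [1] proved that reachability is undecidable for RDMA programs, and that robustness against sequential consistency (SC) is ExpSpace-complete. This gives a way to verify robust programs. However, robustness fails as soon as two nodes each publish a flag and then read the other's flag without waiting. For non-robust programs, [1] offers only the negative result.

In this work we determine what causes undecidability and what remains decidable without it. In the proof of [1], a sender writes to two locations alternately. The receiver resets each location before the other one is written, so it notices any skipped write. We call such a chain of operations a *relay*. The *width* of a run is the length of its longest relay. Bounding the width does not bound buffers, context switches or the number of races.

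Our main contributions are:

- **A dichotomy.** A factor-closed restriction on in-flight patterns admits a reachability algorithm exactly when it bounds relays (Theorem 5). The restriction need not be regular, or even computable.
- **The exact complexity.** Bounded-width reachability is $\mathbf F_{\varepsilon_0}$-complete. It is decidable whether a program exceeds a given width, so one algorithm verifies all programs of finite width (Theorem 6).
- **A decidable programming discipline.** We identify three kinds of write races whose absence is decidable and makes reachability $\mathbf F_{\omega^\omega}$-complete. Allowing any one of them restores undecidability (Theorem 16).

Here $\mathbf F_\alpha$ denotes the fast-growing complexity classes [14]. The two that we use are closed under elementary reductions. All results hold for SC processors, as in [1], and for total store order (TSO) processors, as in [4].

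**Related work.** The RDMA model is due to Ambal et al. [4,5]. Existing verification techniques for it rest on robustness [1,5] or on proofs for individual libraries [6]. Conrado et al. [11] decide robustness for a large family of shared-memory models, which again leaves non-robust programs aside.

Atig et al. [7] showed that TSO reachability is equivalent to reachability in lossy channel systems [3], an $\mathbf F_{\omega^\omega}$-complete problem [9,15]. We borrow their idea of attaching snapshots to buffered writes. For TSO processors we use the load buffers of Abdulla et al. [2]. Priority channel systems and their complexity are due to Haase, Schmitz and Schnoebelen [12]. To our knowledge, they have not previously been connected to a memory model.

The closest analogues concern Release/Acquire. Reachability under that model is decidable for programs without write/write races [13], and when both context switches and read-modify-writes are bounded [10].

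## 2 RDMA Program Semantics

We use the programs of [1]. There are finitely many nodes, threads, values and locations. Each thread and each location belongs to one node, and $\ell$ denotes the number of locations. A thread is a finite automaton over local writes, local reads (`assume`), `CAS`, puts $\bar y:=x$, gets $x:=\bar y$, `rfence` and `poll`. The last four instructions belong to a *queue pair*, which consists of the thread and a remote node.

A *run* is a finite interleaving of steps on the memory. Local instructions take effect at once. Executing a put or get *posts* an operation $o$ with source $\mathrm{src}(o)$ and destination $\mathrm{dst}(o)$. Later, a *read step* $r(o)$ records the current value $\mathrm{val}(o)$ of the source. Later still, a *write step* $w(o)$ stores it in the destination.

Let $o<o'$ be operations of one queue pair, in program order. In the following rules, "$a$ precedes $b$" means that $b$ may occur only after $a$.

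- **(R1)** If both are puts, then $r(o)$ precedes $r(o')$ and $w(o)$ precedes $w(o')$. If both are gets, then $w(o)$ precedes $w(o')$.
- **(R2)** If $o$ is a put and $o'$ is a get, then $w(o)$ precedes $r(o')$.
- **(R3)** If $o$ is a get and an `rfence` of this queue pair lies between them, then $r(o)$ precedes $r(o')$. If moreover $o'$ is a put, then $w(o)$ precedes $r(o')$.
- **(R4)** The $i$-th `poll` requires the first $i$ operations to be *done*. A put is done after its read step, and a get after its write step.

An operation is *in flight* from its posting until its write step. A run is *complete* if nothing is in flight at its end. Every run can be completed by performing the missing steps in program order. The *reachability problem* asks whether some complete run ends with a given thread in a given target state. This agrees with [1], as Appendix A shows.

**Lemma 1.** *A control state is reached by an RDMA-consistent trace in the sense of [1] if and only if it is reached by a complete run.*

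On *TSO processors*, following the architecture of [4], each thread also has a FIFO store buffer. Local writes, puts, gets and remote fences enter it, and take effect or are posted when they leave it. A local read returns the thread's newest buffered local write to the location, or else the value in memory. `CAS` and `mfence` require an empty store buffer, and complete runs end with empty store buffers. We treat SC processors in the main text and TSO processors in Appendix B.

## 3 Relays and the Dichotomy

### 3.1 Definitions

Fix a run and a queue pair. We first record the locations on which repeating an earlier put could be noticed.

**Definition 2 (Dirty and Stale).** Let $o$ be a put and $y\ne\mathrm{dst}(o)$. Suppose that some put before $o$ has destination $y$, and let $p$ be the last one.

- $y$ is *dirty* at $o$ if, for some put $o'$ with $p<o'\le o$, the value of $y$ at step $w(o')$ differs from $\mathrm{val}(p)$.
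- $y$ is *stale* at $o$ if, for some put $o'$ with $p<o'\le o$, the value of $\mathrm{src}(p)$ at step $r(o')$ differs from $\mathrm{val}(p)$.

We write $D(o)$ and $S(o)$ for the sets of dirty and stale locations. We set $D(o)=\emptyset$ if $w(o)$ does not occur, and $S(o)=\emptyset$ if $r(o)$ does not occur.

**Definition 3 (Patterns and Relays).** The *pattern* of the queue pair at time $t$ lists its in-flight operations in program order. A get is listed as the letter $\mathsf{get}$. A put $o$ is listed as $(\mathrm{dst}(o),G)$, where the *guard* $G$ is $D(o)\cup S(o)$ if $o$ is unread at time $t$, and $D(o)$ otherwise.

In a word over these letters, a put *hands over* to the next put with destination $y$, for each $y$ in its guard. A get hands over to the next get. A *relay* is a sequence of positions, each handing over to the next, and its length is the number of positions. The *width* of a run is the greatest length of a relay in any of its patterns. The width of a program is the supremum over its runs.

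A word is *persistent* if $G\setminus\{x'\}\subseteq G'$ whenever $(x',G')$ is the next put after $(x,G)$. Thus a location stays in the guards until the next put to it. By Definition 2, the patterns of complete runs are persistent.

### 3.2 Example

The alternating bit protocol of [1] has a data location $x$ and a flag $g$. It produces the patterns
$$(x,\{g\})\,(g,\{x\})\,(x,\{g\})\,(g,\{x\})\cdots,$$
each of which is a single relay. If the receiver resets only $g$, the patterns look like
$$(x,\{g\})\,(g,\emptyset)\,(x,\{g\})\,(g,\emptyset)\cdots.$$
There are still unboundedly many races, but no relay is longer than 2.

An SC execution performs each operation immediately, so it has width at most 1. Hence width 1 already covers the reachable states of every robust program.

### 3.3 Main Results

**Definition 4 (Discipline).** Let $X$ be a finite non-empty set. A *discipline* is a set $L$ of persistent words, closed under taking contiguous factors, over the letters $\mathsf{get}$ and $(x,G)$ with $x\in X$ and $G\subseteq X\setminus\{x\}$.

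A complete run *obeys* $L$ if, for each queue pair, the put destinations can be renamed injectively into $X$ so that all patterns of length at least 2 lie in $L$.

We call $L$ *verifiable* if some terminating algorithm, given a program and a target, answers yes whenever a run obeying $L$ reaches the target, and no whenever the target is unreachable.

**Theorem 5 (Dichotomy).** *A discipline is verifiable if and only if the relays in its words have bounded length.*

**Theorem 6 (Bounded Width).**

1. *Given a program, a target and $k\ge1$, deciding whether a complete run of width at most $k$ reaches the target is $\mathbf F_{\varepsilon_0}$-complete.*
2. *Given a program and $k\ge1$, it is decidable whether the program has width at most $k$.*
3. *A single algorithm decides reachability for all programs of finite width, without being given the width.*

The "if" direction of Theorem 5 follows from Theorem 6(1). Section 4 proves the converse, and Sections 5–7 prove Theorem 6.

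## 4 Undecidability for Unbounded Relays

All our lower bounds use a *controller*. This is a finite automaton that reads and writes the memories of two nodes and posts operations on some queue pairs from node 1 to node 2. Constants are kept in read-only locations.

We implement the controller as a thread on node 1. Each of its queue pairs belongs to a helper thread on node 1, which posts operations on demand through a local handshake. Accesses to node 2 are performed by a server thread there. A request is one put of a constant, tagged with an alternating bit, to a dedicated location. The server waits for the bit to flip, performs the access and replies in the same way. The controller waits for the reply. The two auxiliary queue pairs therefore have patterns of length at most 1.

**Proposition 7.** *A discipline $L$ with arbitrarily long relays is not verifiable.*

*Proof.* State reachability is undecidable for finite automata with one perfect FIFO queue [8]. We may assume that the target state is only entered with an empty queue. We simulate such an automaton by a controller with one queue pair, placing the locations $X$ on node 2.

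A relay consists only of puts or only of gets. If $L$ has arbitrarily long relays of puts, let $Y=X$ and let messages be carried by puts. Otherwise let $Y$ consist of two locations on node 1 and let messages be carried by gets.

The $j$-th message $a_j$ is carried by an operation $o_j$ with destination $x_j\in Y$, where $x_j\ne x_{j+1}$. The controller guesses these destinations two messages ahead. All operations transfer constants other than $\bot$.

*Set-up.* For each $x\in X$ in turn, put a fresh value $\#$ to $x$ and wait until it arrives. Choose $x_1$ and $x_2$, and write $\bot$ to $x_1$.

*Sending $a_j$.* Post any number of *fillers*. These are puts of $\#$ to $X\setminus\{x_j\}$ and gets to a spare location. Then choose $x_{j+2}$ and post $o_j$ with the value $(a_j,x_{j+2})$.

*The $j$-th receive.*

1. Write $\bot$ to locations in $(X\cup Y)\setminus\{x_j\}$, any number of times.
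2. Assume $x_j=\bot$.
3. Read a pair from $x_j$ and take it to be $(a_j,x_{j+2})$.
4. Assume $x_{j+1}=\bot$.

**Every run simulates a perfect queue.** By induction, at the last test of the previous receive (or at the end of the set-up), $o_j$ is unwritten, the earlier carriers are written, and the receiving code knows $x_j$ and $x_{j+1}$. So $o_j$ is the next operation to write $x_j$.

Step 1 does not touch $x_j$. Hence $o_j$ is still unwritten at step 2, and it is written by step 3. By (R1), $o_{j+1}$ can only be written after step 2, when all resets are over. So step 4 shows that it is unwritten. The value at step 3 therefore comes from $o_j$ or from a filler. Being a pair, it comes from $o_j$.

**Every computation is simulated by a run obeying $L$.** Suppose that the computation sends and receives $n$ messages. Take a word of $L$ with a relay of the chosen kind and of length $n+2$. Let $u$ be its factor from the first to the $n$-th relay position. The controller posts $u$, using the relay positions as carriers and all other positions as fillers. The definition of a handover ensures that these fillers are allowed.

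We execute the operations one at a time, in order. The fillers before $o_j$ are executed during step 1 of the $j$-th receive, and $o_j$ between steps 2 and 3. Before a put with letter $(x,G)$ is executed, the controller uses step 1 to write $\bot$ to those locations of $G$ that do not yet hold it. By persistence, $G$ is then exactly the set of locations in $X\setminus\{x\}$ holding $\bot$, which is the dirty set of the put. Nothing is stale, since all sources are constant.

If the carriers are puts, then $x_{j+1}$ is in the guard of $o_j$. It therefore holds $\bot$ from then until $o_{j+1}$ is written. If they are gets, we reset $x_{j+1}$ in step 1. In both cases all tests succeed. Every pattern after the set-up is a factor of $u$, so the run obeys $L$.

An algorithm as in Definition 4 would thus decide reachability for the queue automaton. ∎

## 5 A Lossy Semantics for Bounded Width

### 5.1 Key Idea

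A buffered put cannot simply be dropped, because its write may be observed. However, consider a block of puts that starts and ends at the same destination and avoids all dirty and stale locations. Suppose it leaves every other destination as it found it. When the block is executed without interruption, it has the effect of a single put. We define a machine that may contract such blocks.

We also want to detect relays and races, so we add a monitor. In a *marked run*, at most $m$ operations receive distinct marks when they are posted. A *monitor* is a nondeterministic finite automaton that reads the CPU writes, the postings with their marks, and the read and write steps of marked operations. For a marked put $o$, it also sees $S(o)$ at $r(o)$ and $D(o)$ at $w(o)$.

Fix a program, a bound $k$, a monitor and, optionally, a target. A *witness* is a complete marked run of width at most $k$ that the monitor accepts and that ends in the target, if one is given.

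### 5.2 Construction

The *source map* of a put $o$ is the partial function that sends $y$ to $\mathrm{src}(p)$, where $p\le o$ is the last put to $y$. Its *value map* sends $y$ to $\mathrm{val}(p)$. The *fence bit* of an operation says whether an `rfence` has occurred on its queue pair since the previous get, or since the start if there is none. A fence lies between a get $o$ and a later operation $o'$ exactly when some operation in $(o,o']$ has its fence bit set.

A configuration of the *lossy machine* holds the control states, the memory $M$, the monitor state and the marks used. For each queue pair it also holds a *buffer*, a counter and some registers.

A buffer is a word of *entries*. Each entry records an instruction, an optional mark, a status (unread, read or written), an acknowledgement bit and a fence bit. A get also records its value once it is read. A put records a source map $\sigma$, a value map $\nu$ once it is read, and two guessed sets $D,S$ of locations other than its destination.

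The registers hold the current fence bit, the map $\sigma$ of the last put posted, the components $\nu_0,S_0$ of the last put read, and the component $D_0$ of the last put written.

The guard $G(e)$ of a put entry is $D\cup S$ if it is unread, $D$ if it is read, and $\emptyset$ if it is written. For gets we set $G(e)=\emptyset$. A buffer thus spells a word of pattern letters. It is *admissible* if this word is persistent and has no relay longer than $k$.

*Ordinary steps* require all buffers to be admissible, and they update the registers and the monitor.

- Local instructions act as usual. Posting appends an unread entry with guessed $D$ and $S$.
- Entries are read and written subject to (R1)–(R3), using the fence bits for (R3). Gets act as usual.
- Reading a put to $x$ sets $\nu=\nu_0[x\mapsto M(\sigma(x))]$. It requires
$$S=\{y\ne x \mid y\in S_0,\text{ or }\sigma(y)\text{ is defined and }M(\sigma(y))\ne\nu_0(y)\}.$$
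- Writing a put to $x$ sets $M(x)=\nu(x)$. It requires
$$D=\{y\ne x \mid y\in D_0,\text{ or }\nu(y)\text{ is defined and }M(y)\ne\nu(y)\}.$$
- The oldest unacknowledged entry may be acknowledged if it is done, which increments the counter. A poll requires a positive counter and decrements it.
- The first entry may be removed if it is written and acknowledged.

A factor $e\,z\,e$ of a buffer is *contractible* if all its entries are unmarked puts whose guards contain $G(e)$. A *loss step*, allowed at any time, replaces a contractible factor $e\,z\,e$ by $e$, or decrements a positive counter. A configuration is *final* if its buffers are empty, the monitor accepts and the target, if given, is reached.

### 5.3 Correctness

**Lemma 8.** *A witness exists if and only if the lossy machine reaches a final configuration. In that case it does so without loss steps.*

*Proof.* Given a witness, the machine follows it and guesses the true sets $D(o)$ and $S(o)$. It acknowledges and removes entries as early as possible. When a get is written, all earlier operations are written by (R1) and (R2), so the get is removed before anything else is posted. Apart from such a get, a buffer consists of the current pattern and some written puts. The latter precede all other puts and have empty guards. So all buffers are admissible.

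Conversely, take a computation of the machine. We build a run with the same thread instructions. Each entry $e$ stands for a non-empty interval $\beta(e)$ of operations, its *bundle*. Posting creates a singleton bundle, and contraction concatenates bundles. When $e$ is read or written, the run reads or writes all of $\beta(e)$ in one uninterrupted *burst*. We maintain four invariants.

- **(B1)** The operations in $\beta(e)$ have the status and fence bit of $e$. Gets and marked entries have singleton bundles. Any other bundle consists of puts, of which the first and last have destination $\mathrm{dst}(e)$.
- **(B2)** No operation in $\beta(e)$ has its destination in $G(e)$.
- **(B3)** For a put entry, $\sigma$ is the source map of the last put in $\beta(e)$. Outside $\mathrm{dst}(e)$, it agrees with the source map of the put preceding $\beta(e)$, taken to be empty if there is none. Once $e$ is read, the same holds for $\nu$ and value maps.
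- **(B4)** The memory, monitor state and registers are those of the run.

*Contraction.* Along a factor of puts, the status, acknowledgement bit and fence bit are monotone. They are therefore constant on $e\,z\,e$, which gives (B1). Every merged bundle avoids a superset of $G(e)$, which gives (B2). The two copies of $e$ carry the same maps, which gives (B3).

*Reading a put entry $e$ with destination $x$.* Let $y\ne x$ be a destination in $\beta(e)$. By (B3), the last put to $y$ in the bundle has source $\sigma(y)$. By (B2), $y\notin S$, so this put reads $\nu_0(y)$. Thus the value map changes only at $x$, as (B3) requires.

By (B3) and the machine's test, the first put of the bundle has stale set $S$. So do all later ones. Indeed, the memory does not change during the burst, and a destination that has occurred in the burst is neither stale nor in $S$.

*Writing $e$.* Again let $y\ne x$ be a destination in $\beta(e)$. By (B2), $y\notin D$, so $y$ holds $\nu(y)$ before the burst. By (B3), it holds $\nu(y)$ after the burst. Thus the only net effect is to set $x$ to $\nu(x)$.

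The first put has dirty set $D$. So do all later ones, because a location written during the burst is neither dirty nor in $D$, and the other locations are unchanged. Hence (B4) is preserved. The remaining steps clearly preserve the invariants.

*The ordering rules.* Rules (R1)–(R3) transfer from entries to bundles by (B1). Each acknowledgement concerns the next non-empty bundle, whose operations are all done. So after $i$ acknowledgements the first $i$ operations are done, which gives (R4). Since the final buffers are empty, the run is complete.

*Width.* Consider a relay at time $t$. During a burst, patterns only lose initial puts and guards only shrink. So we may assume that $t$ is not inside a burst. Take the configuration just before the next ordinary step, whose buffers are admissible. It has at most $k$ gets per buffer, so only relays of puts need attention.

The guard of the entry holding a put $o$ only shrinks over time. It contains $S(o)$ just before $o$ is read and $D(o)$ just before $o$ is written. Hence, if $o\in\beta(e)$ at time $t$, the guard of $o$ in the pattern is contained in $G(e)$.

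Suppose that $o$ hands over to $o'$, and let $y=\mathrm{dst}(o')$. Then $y\in G(e)$. By persistence and (B2), no put to $y$ occurs in the bundles from $e$ up to, but excluding, the next put entry $e'$ with destination $y$. By (B1), $o'$ is the first put of $\beta(e')$. So $e$ hands over to $e'$. The relay thus maps to an equally long relay of the buffer, and has length at most $k$. ∎

## 6 An $\mathbf F_{\varepsilon_0}$-Algorithm for Bounded Width

### 6.1 Overview

A *priority channel system* (PCS) is a finite automaton with FIFO channels whose messages have priorities in $\mathbb N$. At any time, a message may be deleted if it is directly followed by one of equal or higher priority. We write $u\sqsubseteq v$ if $u=a_1\cdots a_n$ and $v=z_1a_1\cdots z_na_n$, where no priority in $z_i$ exceeds that of $a_i$. This holds exactly when deletions can turn $v$ into $u$ [12].

**Theorem 9 (Haase, Schmitz, Schnoebelen [12]).** *Reachability is $\mathbf F_{\varepsilon_0}$-complete for PCSs whose messages are the priorities $0,\dots,d$ themselves, with $d$ part of the input.*

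We may assume initially empty channels and a target control state. Initial contents can be sent first, and final contents can be checked using an end marker of a new lowest priority.

We may also use any finite alphabet. Encode the $i$-th of $N$ letters, of priority $p$, by the block $(p+2)\,0^i\,1\,0^{N-i}\,1$. An embedding of encoded words maps the head of a block to the head of a block. The rest cannot skip another head, so it maps into the same block, which forces equal indices. Thus an embedding of encoded words induces one of the original words.

It remains to encode buffers so that every deletion by priority is a contraction.

### 6.2 Colouring Buffers

A colouring of the positions of a buffer $e_1\cdots e_n$ is *good* if $e_i\cdots e_j$ is contractible whenever $i<j$ have the same colour, $e_i=e_j$, and $|G(e_h)|\ge|G(e_i)|$ for all $i\le h\le j$. The next lemma is where the bound on relays is used.

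**Lemma 10.** *Every admissible buffer with at most $m$ marked entries has a good colouring with $(k+m+1)k^{\ell}$ colours.*

*Proof.* Call gets and marked entries *special*. There are at most $k+m$ of them. Consider a factor without special entries whose guards all have size at least $s$. We claim that it can be cut into at most $k^s$ pieces, each with $s$ locations common to all its guards.

This is trivial for $s=0$. For the induction step, take a piece whose guards all contain a set $Y$ of size $s-1$. Choose $y\notin Y$ in the guard of its first position. By persistence, $y$ stays in the guards until the next put to $y$. Cut just before that put, if the piece contains it, and repeat from there. Each new piece has $s$ common locations. The first positions of the new pieces form a relay, so there are at most $k$ of them. This proves the claim.

For each $s\le\ell$, fix such a cutting of every maximal such factor. Colour a position by two numbers. The first counts the special entries up to and including it. The second is the index of its piece for $s$ equal to the size of its guard, or 1 if it is special.

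Let $i<j$ be as in the definition of a good colouring. The first number and $e_i=e_j$ exclude special entries from $e_i\cdots e_j$. The second then places $i$ and $j$ in the same piece for $s=|G(e_i)|$. The $s$ common locations of that piece must be $G(e_i)$. ∎

The *code* of a coloured buffer $a_1\cdots a_n$ is the word
$$(\triangleright,a_1)(a_1,a_2)\cdots(a_n,\triangleleft).$$
The letter $(a,b)$ has priority $\ell-|G(a)|$, where $G(\triangleright)=\emptyset$.

**Lemma 11.** *If $v$ has a good colouring and the code of $u$ is $\sqsubseteq$ the code of $v$, then contractions turn $v$ into $u$.*

*Proof.* The end markers force first and last letters to be matched. Two consecutive matched letters have the form $(\cdot,a)$ and $(a,\cdot)$. A non-empty gap between them describes a factor $a\,z\,a$ of $v$. By the priority condition, all guards in this factor have size at least $|G(a)|$, so it is contractible. Contracting all these factors yields $u$. ∎

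### 6.3 Algorithm and Complexity Analysis

**Proposition 12.** *The existence of a witness is decidable in $\mathbf F_{\varepsilon_0}$.*

*Proof.* We build a PCS that keeps the finite part of a configuration in its control state. Each buffer is stored as a code in its own channel, and each counter in unary. Every channel ends with a separator whose priority exceeds all others.

To simulate an ordinary step, the PCS reads each channel up to its separator. Meanwhile it sends the new contents, and only afterwards a new separator. For a buffer, it checks that it read the code of an admissible buffer. It also guesses a colouring of the new buffer with the colours of Lemma 10, and checks that this colouring is good.

A finite transducer can do all this. A step affects at most one entry, under a regular condition on the buffer. Admissibility and goodness are regular, since a finite automaton can guess a violation. A last pass checks that the configuration is final.

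A channel never holds two separators, so no separator is deleted. Thus what one pass reads is $\sqsubseteq$ what the previous pass sent. By Lemma 11, the difference consists of loss steps. Conversely, by Lemma 10 the PCS can follow any successful computation without loss steps. By Lemma 8, the PCS accepts exactly when a witness exists.

The construction takes elementary time, so Theorem 9 applies. ∎

With a trivial monitor, this gives the upper bound of Theorem 6(1).

### 6.4 Deciding the Width of a Program

**Lemma 13.** *Every run of width at most $k$ extends to a complete run of width at most $K(k)=k(\ell(k+2)+1)$.*

*Proof.* Drain the queue pairs one after another, each in program order. A relay at a time during the draining is also a relay at the time the draining starts. So consider a relay at a time within the original run. Call a handover from $o$ to $o'$ *new* if it is absent from the original run. Let $y=\mathrm{dst}(o')$, and let $p$ be the put to $y$ preceding $o'$.

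Suppose that $y$ is dirty at $o$, and $w(o)$ belongs to the drain of this queue pair. Nothing else writes $y$ during that drain, so $w(p)$ precedes the drain. Hence $o'$ is the first put to $y$ written in it. This gives at most $\ell$ choices of $o'$.

Suppose instead that $y$ is stale at $o$, and $r(o)$ belongs to the drain. Then either $r(p)$ precedes the drain, or one of the at most $k$ pending gets writes between $r(p)$ and $r(o')$. This gives at most $\ell(k+1)$ choices.

Cutting at the new handovers leaves at most $\ell(k+2)+1$ relays of the original run. ∎

*Proof of Theorem 6(2) and (3).* Consider a shortest run of width greater than $k$. Its last step changes the guard of at most one put in the earlier patterns. So each of their relays splits into at most two relays of the shorter run. At the very end, all guards are empty and each queue pair has at most $k+1$ gets in flight. The run therefore has width at most $2k$.

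By Lemma 13, the program has width greater than $k$ exactly when some complete run of width at most $K(2k)$ contains a relay of length $k+1$. A monitor with $k+1$ marks recognises this. It guesses a time at which all marked operations are in flight, and checks the handovers using the postings and the sets $D(o)$ and $S(o)$. Proposition 12 now gives (2).

For (3), try $k=1,2,\dots$ until the program has width at most $k$, and then apply (1). ∎

## 7 Bounded-Width Reachability is $\mathbf F_{\varepsilon_0}$-Complete

The following lower bound completes the proof of Theorem 6.

**Proposition 14.** *Bounded-width reachability is $\mathbf F_{\varepsilon_0}$-hard, even with two nodes and only local reads, local writes and puts of constants.*

*Proof.* We simulate a PCS with messages $0,\dots,d$ by a controller. Each channel has its own queue pair and locations $y,x_0,\dots,x_d$ on node 2, initially $\bot$.

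- To send $p$, post $\bar y:=\#;\ \bar x_0:=1;\ \dots;\ \bar x_p:=1;\ \bar y:=p$.
- To receive $p$, assume $x_p=1$, write $\bot$ to $x_0,\dots,x_p$, assume $y=p$, and finally assume $x_j=\bot$ for each $j\le d$.

Consider any run. Let $t_n$ be the time of the test $y=p$ in the $n$-th successful receive on a channel, and let $t_0$ be the start. At time $t_n$, the written puts form whole messages, the last of which is $p$. All $x_j$ then hold $\bot$, because the later tests succeed without further resets.

Between $t_{n-1}$ and $t_n$ at least one message was written, since $x_p$ became 1. None had priority above $p$, since it would have set $x_{p+1}$, which was not reset. These messages thus form a word $z\,p$ with no priority in $z$ above $p$. The PCS can delete $z$ and receive $p$.

Conversely, take a run of the PCS that receives $p_1,\dots,p_n$ from a channel. The sent word begins with $z_1p_1\cdots z_np_n$, where no priority in $z_i$ exceeds $p_i$. Execute the puts of $z_ip_i$ just before the $i$-th receive, and all remaining puts at the end. Every test succeeds.

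In this run nothing is stale and $y$ is never dirty. When a put to $x_j$ is written, $x_0,\dots,x_{j-1}$ have just been written. Its guard is therefore contained in $\{x_{j+1},\dots,x_d\}$. Indices increase along every relay, so the width is at most $d+2$. ∎

## 8 Race-Free Programs

**Definition 15 (Race).** A step is a *race* if it

- **(a)** writes to the destination of an in-flight put and does not belong to that put's queue pair;
- **(b)** writes to the source of a posted but unread put; or
- **(c)** posts a get while another get with the same queue pair and destination is in flight.

A program is *race-free* if none of its runs contains a race.

The definition allows local reads and gets to observe locations that are being overwritten, and it allows conflicts between CPU writes. A location may also change its writer over time. For example, consider two threads that repeatedly put constants into each other's memory and read their own. This program is race-free, although it is not robust and its buffers are unbounded.

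**Theorem 16 (Race-Free Programs).**

1. *Race freedom is decidable.*
2. *Reachability for race-free programs is $\mathbf F_{\omega^\omega}$-complete.*
3. *Reachability is undecidable if any one of the three kinds of race is allowed.*

**Lemma 17.** *Suppose that no step of a run, except possibly the last, is a race. Then each pattern has at most $\ell+1$ gets, and at most $\ell^2+2\ell$ of its puts receive a handover. In particular, the width is at most $(\ell+1)^2$.*

*Proof.* The bound on gets follows from (c). Let a put $o$ hand over to $o'$ at time $t$. Let $y=\mathrm{dst}(o')$, and let $p$ be the put to $y$ preceding $o'$.

Suppose that $y$ is dirty at $o$. Then a step outside this queue pair writes $y$ between $w(p)$ and $w(o)$. If $p$ were in flight at time $t$, this would be a race with $o'$. So $o'$ is the first put to $y$ in the pattern, which gives $\ell$ choices.

Otherwise $o$ is unread at time $t$ and $y$ is stale at $o$. If $p$ is read by time $t$, then $o'$ is the first unread put to $y$, which gives $\ell$ more choices. If not, $\mathrm{src}(p)$ is written after $t$ and before $r(o)$. By (b), no put after $o$ in the pattern has this source. So $p$ is the last put in the pattern with its source and destination. This gives $\ell^2$ choices of $p$, each of which determines $o'$. ∎

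*Proof of Theorem 16.* **(1)** By Lemmas 17 and 13, a shortest run with a race extends to a complete run of width at most $K((\ell+1)^2)$. A monitor with two marks recognises races, so Proposition 12 applies.

**(2)** Take $k=(\ell+1)^2$ and a trivial monitor. Consider a buffer in the loss-free computation of Lemma 8. From one put to the next, the guard loses at most one location, and only at a put that receives a handover. By Lemma 17, the guard changes at most $2(\ell^2+2\ell)+\ell$ times.

Colour each position by the number of gets and guard changes up to and including it. Then *every* factor between two equal entries of the same colour is contractible. We require this stronger property in place of goodness. Lemma 11 then holds for the subword order, so the construction of Proposition 12 works with ordinary lossy channels. Losing a separator only prevents the pass from finishing. Reachability in lossy channel systems is $\mathbf F_{\omega^\omega}$-complete [9,14,15], which gives the upper bound.

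For the lower bound, a controller simulates a lossy channel with one location $y$. It sends the $j$-th message $a$ by $\bar y:=(a,j\bmod 2)$. It receives from $y$ only if the bit differs from the last one received, both being 0 initially. The received messages form a subsequence of those sent. Every subsequence is possible, because the controller can receive all messages and discard some. This program is race-free.

**(3)** Consider the controllers of Proposition 7 without fillers. With puts as carriers, they have only races of kind (a). With gets as carriers, they have only races of kind (c).

For kind (b), we build a perfect queue from a location $s$ on node 1 and locations $x_0,x_1,x_2,y_0,y_1,y_2$ on node 2. Their indices are taken modulo 3. For now, let $s$ and the $x_i$ hold integers. Initially $s=0$ and $x_j=j$ for $j=-2,-1,0$, as if written by puts $p_{-2},p_{-1},p_0$.

- To send the $j$-th message $a$, post $\bar y_j:=a$, and then the put $p_j$ given by $\bar x_j:=s$.
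- The $j$-th receive sets $s:=j$, assumes $x_j=j$, reads the message from $y_j$, and assumes $x_{j+1}=j-2$.

The receive succeeds if its two puts are executed just after $s:=j$. Conversely, suppose that it succeeds, and that by induction each $p_i$ with $i<j$ is written with value $i$. The values of the $p_i$ are non-decreasing. So the first test shows that $p_j$ is written, and the last shows that $p_{j+1}$ is not. Hence $p_j$ has value $j$, and $y_j$ held the $j$-th message.

During this receive, all $x_i$ lie in $[j-3,j]$. It therefore suffices to store these integers modulo 4. The program has no gets, and only its queue pair writes each put destination. So it has only races of kind (b). ∎

## 9 Conclusion

Among all factor-closed restrictions on in-flight patterns, exactly those that bound relays make RDMA reachability solvable. The decidable side covers the robust programs and the race-free programs, and it has the full power of priority channel systems.

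The dichotomy concerns restrictions that can be expressed on patterns. Patterns do not record the network topology, the arguments of gets, or whether a guarded location is dirty or stale. Restrictions that use this information may give further decidable classes. Remote read-modify-write operations [6] also remain to be treated.

## A Proof of Lemma 1

We use the notation of [1, Sect. 4], with $\mathsf{rb}$ taken to be irreflexive, as usual for `CAS`. The steps $r(o),w(o)$ are the events `nlR`, `nrW` for a put and `nrR`, `nlW` for a get.

Recall that $\mathsf{ippo}$ contains all program-order edges leaving CPU events. Within a queue pair, it also contains those

- leaving `nlR` or `nF`;
- from `nrW` to anything but `nlR`;
- from `nrR` or `nlW` to `nlW` or `nF`.

The relation $\mathsf{oppo}$ omits the edges from NIC writes to `nF`. Within a queue pair, $\mathsf{nfo}$ orders each `nlR` with each `nlW`, and each `nrR` with each `nrW`. A trace is consistent if the following relations are irreflexive, where $\mathtt{Inst}$ contains all events except NIC writes:
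$$\mathsf{ib}=(\mathsf{ippo}\cup\mathsf{rf}\cup\mathsf{pf}\cup\mathsf{nfo})^+,$$
$$\mathsf{ob}=(\mathsf{oppo}\cup\mathsf{rf}\cup([\mathtt{nlW}];\mathsf{pf})\cup\mathsf{nfo}\cup\mathsf{rb}\cup\mathsf{mo}\cup([\mathtt{Inst}];\mathsf{ib}))^+.$$

**From traces to runs.** Linearise $\mathsf{ob}$, starting with the initial writes. Every read then sees the latest write. Insert the postings and `rfence` steps, in program order, directly after the preceding CPU event of their thread, or at the start.

Rules (R1), (R2) and the first part of (R3) follow from $\mathsf{oppo}$. In the second part of (R3), the fence gives an $\mathsf{ib}$-path from $w(o)$ to $r(o')$. So $\mathsf{nfo}$ must order these two events in that direction. Rule (R4) follows from $[\mathtt{nlW}];\mathsf{pf}$ for gets, and from $[\mathtt{nlR}];\mathsf{ippo};\mathsf{pf}\subseteq\mathsf{ob}$ for puts. Finally, complete the run.

**From runs to traces.** Order the events as in the complete run. Place each `nF` directly after the latest of its `rfence` step and the read steps of earlier operations on its queue pair. Break ties by program order. By (R1)–(R3), each `nF` precedes the read steps of all later operations on its queue pair.

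Define $\mathsf{rf}$, $\mathsf{mo}$ and $\mathsf{nfo}$ from this order. By (R1)–(R4), every generator of $\mathsf{ob}$ other than $[\mathtt{Inst}];\mathsf{ib}$ points forward.

Now define the *issue order* by moving each $w(o)$ to the earliest of three positions: its own, just before the first `nF` following $o$ on its queue pair, and just before the poll of $o$. Again break ties by program order. We check that all generators of $\mathsf{ib}$ point forward in the issue order.

An edge that does not end in a NIC write either pointed forward already, or leads from a NIC write to a fence or poll and does so now. For an edge from $w(o)$ to $w(o')$, each of the three positions for $o$ is no later than the corresponding one for $o'$. An edge from a CPU event or fence to $w(o')$ factors through $r(o')$.

There remain the edges from $r(o)$ to $w(o')$ within a queue pair. These point forward in the run. If $o\le o'$, then $r(o)$ also precedes the first fence after $o'$ and the poll of $o'$. If $o>o'$, the edge is in $\mathsf{nfo}$, and by (R2) $o'$ is a get and $o$ a put. By (R3) no fence lies between them, so the first fence after $o'$ follows $r(o)$. The poll of $o'$ follows $w(o')$. In both cases the edge still points forward.

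Thus $\mathsf{ib}$ is irreflexive. Only NIC writes were moved, and only to earlier positions. So $[\mathtt{Inst}];\mathsf{ib}$ points forward in the original order, and $\mathsf{ob}$ is irreflexive too. ∎

## B TSO Processors

Patterns, races and monitors refer to writes and postings at the moment they leave the store buffer. The lower bounds carry over by placing an `mfence` after every instruction.

Before applying Lemma 13, we cut each thread back to just before its oldest instruction still in the store buffer. This empties the store buffers and changes no pattern or race. It remains to extend Proposition 12, for which we adapt the load buffers of [2].

In the *load-buffer semantics*, writes, postings and remote fences take effect immediately. Each thread has a FIFO *load buffer* of tokens and snapshots of its node's memory. The following may happen at any time:

- a snapshot of the current memory is appended;
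- the $i$-th token of one of the thread's queue pairs is appended, provided its first $i$ operations are done;
- an element is deleted;
- a token at the head is moved to the counter of its queue pair.

A local read uses the snapshot at the head. A local write updates the memory and all snapshots of its own thread. A poll decrements a positive counter. `CAS` and `mfence` require an empty load buffer, and `CAS` acts on the memory.

**Lemma 18.** *The complete runs of the TSO semantics and of the load-buffer semantics agree on the final control states and on the sequence of memory writes, postings, read steps and write steps.*

*Proof.* Take a TSO run. Delay each instruction until it has been executed and all buffered instructions up to and including it have left the store buffer. Append tokens as early as possible. For each local read, append a snapshot at its original execution time.

The writes applied to this snapshot before the delayed read are exactly those pending at the original read. So the read returns the same value. Before the read, we delete earlier snapshots and move earlier tokens to their counters. The token for a poll was appended before the poll's original execution. It is thus ahead of the snapshots of all later reads, and can be moved without deleting them. A `CAS` or `mfence` is not delayed, and no snapshot for a later read exists yet, so the load buffer can be emptied.

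Conversely, take a load-buffer run. Define the *clock* of a thread as the latest of the creation times of the snapshots it has read, the creation times of the tokens it has moved, and the times of its `CAS` and `mfence` steps. Initially it is the start of the run. Execute each instruction at the clock value just after that instruction. Let a buffered instruction leave the store buffer at the time it occurs in the given run.

The clock is non-decreasing and never lies in the future. At a read, it equals the creation time of the head snapshot, by FIFO order. The writes then pending are exactly those applied to the snapshot, so the value is the same. At the $i$-th poll of a queue pair, at least $i$ of its tokens were created by the clock time, which gives (R4). At a `CAS` or `mfence`, the clock is the current time, so the store buffer is empty. ∎

We now equip the lossy machine with load buffers. An acknowledgement appends a token instead of incrementing the counter. The proof of Lemma 8 is unchanged, since snapshots are only taken between bursts, where the two memories agree.

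In Proposition 12, each load buffer is stored in a further channel whose messages have priority 0. Its updates are finite transductions, and every deletion from it is a legal step. The same holds for the lossy channels in Theorem 16(2). Hence Theorems 5, 6 and 16 hold on TSO processors.
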